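# Exact directional emission and optimal photon transfer in an imperfect waveguide network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two qubits attached to a waveguide through two resonators can send a photon in a chosen direction. Existing protocols do so perfectly only if the resonators are matched, their spacing is fine-tuned, and a direct coupling $g_{\rm c}$ cancels their waveguide-mediated coupling $J$. We show that independently shaped controls replace all of these conditions by the inequality $|g_{\rm c}+J|<|J|$. Two nodes that satisfy it can exchange a photon with unit efficiency through any finite lossless chain of idle nodes and partial reflectors, with every propagation delay retained. For nodes with negligible internal delay, we prove that the inequality is necessary for exact directionality, and we determine the optimal exponential rate at which the transfer error falls with the protocol duration. This rate depends only on the two end nodes, however disordered the network between them is.

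*Introduction*— Modular superconducting processors need links that carry quantum states between any two modules. Shaped itinerant photons provide such links [1]. One open waveguide can serve many modules, provided that each can emit and absorb in a selected direction and lets other photons pass.

At optical frequencies, directionality can come from the polarization of confined light [2]. For microwaves, Gheeraert, Kono and Nakamura [3] and Guimond *et al.* [4] obtained it from interference between two emitters about a quarter wavelength apart, whose waveguide-mediated interaction is cancelled by a direct coupling. Directional emission [5] and transfer between two such modules [6] have since been demonstrated. Related devices use one atom with two modulated couplings [7], or many static couplings that give perfect transfer in the limit of infinitely many coupling points [8].

The two-emitter protocols are exact only at fine-tuned parameters. Maffei *et al.* [9] showed that freely decaying identical qubits need both special spacings and exact cancellation for fully directional emission. In Ref. [3], a 10% residual coupling costs about 0.5% of the directionality, and even a perfect idle node distorts a passing photon by 7% when their bandwidths are equal. The experiment of Ref. [6] reduced distortion errors by learning the pulses. To our knowledge, it has not been determined which of these errors can be removed by control, or at what cost in time.

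In this paper, we answer both questions for the qubit–resonator node of Ref. [3]. We first give closed-form controls for exact emission and absorption by an imperfect node, and for exact transfer past any number of ideal idle nodes. We then construct exact transfer through an arbitrary disordered chain and prove a lower bound with the same error exponent.

Several of our tools are known. Recovering controls from a prescribed trajectory is standard in photon shaping [10], including for detuned photons [11]. Deng *et al.* [12] recently developed this inversion for a channel terminated by the two nodes, where echoes allow exact finite-time transfer. Peñas *et al.* [13] predistorted photons to compensate channel dispersion. Parametrizing all trajectories by free functions is the flatness method of control theory [14]. The new difficulty here is that the line is open at both ends, so each node must cancel its outward radiation, including all backscattered waves, using only the excitation it holds at that moment.

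*The model*— A node contains resonators $j=1,2$ with frequencies $\omega_j$, radiative decay rates $\gamma_j=2\kappa_j^2$ and a real static coupling $g_{\rm c}$. They are attached to the waveguide at points $x_j$ separated by a delay $\tau$. Resonator $j$ exchanges excitations with qubit $j$ through a complex control $g_j(t)$, as provided by parametric driving [3,6]. In an active node, the label 1 denotes the *outer* resonator, the one farther from the communication partner. In an idle node, $g_1=g_2=0$.

We set $\hbar$ and the wave velocity to one and use the usual rotating-wave model with frequency-independent couplings. Let $a$ and $b$ be the right- and left-moving single-photon amplitudes, $c_j$ the resonator amplitudes, and $q_j$ the qubit amplitudes in the qubits' rotating frames. Then

$$
\begin{aligned}
(\partial_t+\partial_x)a&=(\partial_t-\partial_x)b=-i\sum_j\kappa_jc_j\,\delta(x-x_j),\\
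i\dot c_j&=\omega_jc_j+g_{\rm c}c_{\bar j}+\kappa_j(a+b)(x_j,t)+g_jq_j,\\
i\dot q_j&=g_j^*c_j .
\end{aligned}\tag{1}
$$

The sum covers all nodes, and $\bar j$ is the other resonator of the same node. Between nodes we allow lossless point reflectors with nonzero transmission, which model impedance mismatches. The vacuum is stationary, so transferring one excitation also transfers a qubit.

At carrier frequency $\omega$, put $\theta=\omega\tau$. We call a node *compact* when its internal delay is replaced by the fixed phase $\theta$. This is the Markov approximation of Ref. [3], suited to $\gamma_j\tau\ll1$. Delays between nodes are always kept. Define

$$
J=\tfrac12\sqrt{\gamma_1\gamma_2}\,\sin\theta,\qquad \alpha=-g_{\rm c},\qquad \beta=g_{\rm c}+2J. \tag{2}
$$

We call a node *admissible* if $\alpha\beta>0$, that is, if

$$
|g_{\rm c}+J|<|J|. \tag{3}
$$

An admissible node has two positive weights that sum to one, and a rate:

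$$
p_1=\frac{\alpha}{2J},\qquad p_2=\frac{\beta}{2J},\qquad \Gamma=2\sqrt{\alpha\beta}=2\sqrt{J^2-(g_{\rm c}+J)^2}. \tag{4}
$$

The *ideal* node of Ref. [3] is compact and has $\omega_j=\omega$, $\gamma_j=\gamma$, $\theta=\pi/2$ and $g_{\rm c}=-J$. For it, $p_j=1/2$ and $\Gamma=\gamma$.

*Directional emission from an imperfect node*— If there is no field on the outer side of a node, the outer resonator sits at a zero of the field and exchanges no energy with the waveguide. The excitation of qubit 1 must then leave through the direct coupler, which carries the fraction $p_1$ of the total flux. Exact cancellation sets this fraction to one half, but any fraction strictly between zero and one will do.

To state the result, define

$$
k_j=2p_j\gamma_j\sin^2\theta,\qquad \Delta_j=\omega-\omega_j+(-1)^j\frac{k_j}{2}\cot\theta. \tag{5}
$$

As in Refs. [1,3], an exact protocol runs from $t=-\infty$ to $t=+\infty$. Finite durations are treated below.

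**Theorem 1.** *A compact node on an otherwise empty waveguide can emit a stored excitation entirely in one direction if and only if it is admissible. In that case it can emit any wave packet $e^{-i\omega t}\psi(t)$ whose smooth, normalized envelope obeys*

$$
|\dot\psi|\le\tfrac12\gamma_{\rm ph}|\psi|\quad\text{for some }\gamma_{\rm ph}<\min(k_1,k_2). \tag{6}
$$

*The initial state is $\sqrt{p_1}\,|{\rm eg}\rangle+\sqrt{p_2}\,|{\rm ge}\rangle$. The controls are bounded and have moduli*

$$
|g_j(t)|=\frac{\big|(\Delta_j+ik_j/2)\psi+i\dot\psi\big|}{\sqrt{k_j\int_t^\infty|\psi|^2dt'-|\psi(t)|^2}}. \tag{7}
$$

Appendices B and C give the control phases and the proof. Appendix C also shows that exactly directional emission survives the internal delay.

The envelope ${\rm sech}(\gamma_{\rm ph}t/2)$ obeys the derivative bound in Eq. (6), and for an ideal node Eq. (7) then reduces to the pulse of Ref. [3]. As a strongly imperfect example, take equal linewidths $\gamma$, a spacing of one sixth of a wavelength, and a coupler of half the nominal strength. Then $p_1=1/4$, and the backward emission is exactly zero for every $\gamma_{\rm ph}<3\gamma/8$. A frequency mismatch between the resonators changes only the controls.

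*Absorption by an imperfect node*— Equations (1) are invariant when time is reversed, all amplitudes and controls are conjugated, and $a$ and $b$ are exchanged. Condition (6) is unchanged by $\psi(t)\to\psi^*(-t)$. A compact admissible node therefore absorbs completely every photon that satisfies Eq. (6). Two such nodes on an otherwise empty line can exchange a photon exactly even if none of their parameters agree.

*Transmission through idle nodes*— An ideal idle node reflects nothing. Up to a constant phase, it multiplies the spectral amplitude at detuning $\Delta$ by $(1+2i\Delta/\gamma)/(1-2i\Delta/\gamma)$ [3]. To compensate $N\ge1$ such nodes, we need an envelope that obeys Eq. (6) both before and after the chain. One choice is

$$
\psi_N(t)\propto\int_0^\infty ds\,s^{N-1}e^{-\gamma s/2}\,{\rm sech}\frac{\gamma_{\rm ph}(t+s)}{2}. \tag{8}
$$

Consider a protocol of duration $T$ that starts with the excitation in the sender's qubits. We define its error $\varepsilon$ as the probability that the excitation is not in the receiver's qubits at the end.

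**Proposition 2.** *A chain of $N$ ideal idle nodes turns $\psi_N(t)$ into $\psi_N(-t)$, apart from a constant phase and the time of flight $T_{\rm fl}$. Compact admissible end nodes therefore transfer this photon exactly whenever $\gamma_{\rm ph}$ is below all their $k_j$. If the end nodes are also ideal, an error of at most $\varepsilon_0<1$ is reached in the time*

$$
T=T_{\rm fl}+\frac{4}{\gamma}\Big(N+\sqrt{2N\lambda}+\lambda\Big)+\frac{4\lambda}{\gamma_{\rm ph}},\qquad \lambda=\ln\frac{60\sqrt{N+3}}{\varepsilon_0}. \tag{9}
$$

The proof is in Appendix D. For large $N$, the time spent beyond $T_{\rm fl}$ and the group delay $4N/\gamma$ is only of order $\sqrt{N\ln N}/\gamma$.

*Transfer across a disordered network*— Imperfect idle nodes also reflect, so waves return to the sender while it is still emitting. We call the part of the network between sender A and receiver B the *link*. It may contain any finite number of reflectors and of idle nodes with arbitrary parameters, admissible or not. For admissible end nodes, let

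$$
R_*=\frac{\Gamma_{\rm A}\Gamma_{\rm B}}{\Gamma_{\rm A}+\Gamma_{\rm B}}. \tag{10}
$$

Below, $C$ denotes positive constants that may depend on the device and on $R$, but not on $T$.

**Theorem 3.** *The following statements hold for every link.*

*(a) Let A and B be admissible at some carrier frequency, and let $0<R<R_*$. There are bounded smooth controls that transfer a single-excitation state of the qubits of A exactly to the qubits of B. The field beyond the two outer resonators vanishes at all times. Restricted to a suitable window of length $T$, the same controls give*

$$
\varepsilon\le Ce^{-RT}. \tag{11}
$$

*This holds with all delays retained, and also when any of the nodes are treated as compact.*

*(b) Let A and B be compact and admissible, and suppose that waves passing outward beyond them do not return. Then every initial state and every choice of controls at A and B give*

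$$
\varepsilon\ge C^{-1}e^{-R_*T}. \tag{12}
$$

*(c) In the setting of (b), if instead one end node is not admissible, then $\varepsilon\ge C^{-1}(1+T)^{-3}$. If that node has $|g_{\rm c}+J|>|J|$, then $\varepsilon\ge C^{-1}(1+T)^{-1}$.*

Appendix E proves (a), and Appendix F proves (b) and (c). In the setting of (b), the shortest duration for a given error is therefore

$$
T_{\min}(\varepsilon)=\left(\frac1{\Gamma_{\rm A}}+\frac1{\Gamma_{\rm B}}+o(1)\right)\ln\frac1\varepsilon\qquad(\varepsilon\to0). \tag{13}
$$

Korotkov and co-workers obtained this form for an ideal one-way channel with maximal coupling rates $\Gamma_{\rm A}$ and $\Gamma_{\rm B}$ [15]. Theorem 3 shows that an open, bidirectional, disordered network obeys the same law, with the rates of Eq. (4). For instance, a 10% residual coupling causes no error floor and lowers $\Gamma$ by only 0.5%.

Condition (3) arises because each qubit has to supply its own resonator. It disappears if one qubit drives both resonators, in the spirit of Ref. [7].

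**Corollary 4.** *Suppose each end node has a single qubit with independent controls to its two resonators, and $J\ne0$. Then Theorem 3(a,b) holds with $\Gamma=2|J|$ for every $g_{\rm c}$, including $g_{\rm c}=0$. In the setting of (b), no other excitation-conserving circuitry attached to the same resonators gives a larger exponent.*

This variant needs neither a cancellation coupler nor an entangled initial state (Appendix G).

In conclusion, exact directional emission, absorption and all-to-all transfer are possible on an open set of device parameters, and the optimal error exponent is fixed by the end nodes alone. These results have three limits. First, the controls require the device parameters to be known. Second, the constant in Eq. (11) is not optimized and may be large for a strongly reflecting link. Third, pulse shaping does not remove intrinsic loss, which dominated the experiment of Ref. [6]. By Duhamel's formula, a loss or calibration term of operator norm $h$ adds at most $2hT$ to the error, which makes the logarithmic duration in Eq. (13) useful in practice.

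## Appendix A: Input–output relations of a node

Let $Z=i\partial_t$, so that $e^{iZs}y(t)=y(t-s)$. Take $x_1<x_2$; the other orientation follows by exchanging $a$ and $b$. Crossing $x_j$ from left to right changes $a$ by $-i\kappa_jc_j$ and $b$ by $+i\kappa_jc_j$. Thus $a+b$ is continuous, and the flux $|a|^2-|b|^2$ drops by the rate at which probability enters the resonator. Equations (1) therefore conserve the norm. Being linear, they also conserve the distance between two solutions with the same controls.

Let $W_-$ and $W_+$ be the vector $(a,b)^{\mathsf T}$ just left and just right of the node, and put $f_j=g_jq_j$. The jump rules and Eq. (1) give

$$
W_+=\Pi_\tau(Z)W_-+K(Z)c,\qquad f=L(Z)c-V(Z)W_-, \tag{A1}
$$

where $\Pi_s(z)={\rm diag}(e^{izs},e^{-izs})$ and

$$
K=\begin{pmatrix}-i\kappa_1e^{iz\tau}&-i\kappa_2\\ i\kappa_1e^{-iz\tau}&i\kappa_2\end{pmatrix},\quad
L=\begin{pmatrix}z-\omega_1&\alpha\\-\beta(z)&z-\omega_2\end{pmatrix},\quad
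V=\begin{pmatrix}\kappa_1&\kappa_1\\ \kappa_2e^{iz\tau}&\kappa_2e^{-iz\tau}\end{pmatrix}. \tag{A2}
$$

Here $J(z)=\kappa_1\kappa_2\sin z\tau$ and $\beta(z)=g_{\rm c}+2J(z)$. Note that $\det K=2iJ(z)$. For a compact node, $z\tau$ is replaced by $\theta$. A free section of length $s$ acts on $W$ as $\Pi_s$, and a reflector acts as a constant matrix that preserves $|a|^2-|b|^2$.

Now take a compact node with no wave incident on its outer side, so that $W_-=(0,\ell)^{\mathsf T}$, where $\ell$ is the outward leak. The populations $E_j=|c_j|^2+|q_j|^2$ obey

$$
\begin{aligned}
\dot E_1&=-2\alpha\,{\rm Im}(c_1^*c_2)+2\kappa_1{\rm Im}(c_1^*\ell),\\
\dot E_2&=-2\beta\,{\rm Im}(c_1^*c_2)+2\kappa_2{\rm Im}(c_2^*e^{-i\theta}\ell).
\end{aligned}\tag{A3}
$$

The controls do not appear in these identities.

## Appendix B: Reconstruction of the controls

We use the following form of the inversion in Refs. [10–12]. Suppose that smooth functions $c_j$, $f_j$ and a field satisfy the first two lines of Eq. (1), with $f_j$ in place of $g_jq_j$. Suppose also that a strictly positive function $Q_j$ satisfies

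$$
\dot Q_j=I_j:=-2\,{\rm Im}(c_j^*f_j). \tag{B1}
$$

Define

$$
q_j=\sqrt{Q_j}\,e^{i\chi_j},\qquad \dot\chi_j=-\frac{{\rm Re}(c_j^*f_j)}{Q_j},\qquad g_j=\frac{f_j}{q_j}. \tag{B2}
$$

Then $iq_j^*\dot q_j=i\dot Q_j/2-Q_j\dot\chi_j=f_j^*c_j$, which is the third line of Eq. (1). We thus obtain an exact solution. Its controls are bounded if $|f_j|^2\le CQ_j$. The integration constants in $\chi_j$ are free.

## Appendix C: Exact directional emission

*Necessity.* Let $\ell\equiv0$ and $E_1,E_2\to0$ as $t\to\infty$. By Eq. (A3), $\beta E_1-\alpha E_2$ is constant, and hence zero. If $\alpha\beta<0$, this forces $E_1=E_2=0$ at all times. If $\alpha=0$, then $E_1$ is constant and hence zero. Then $c_1=0$, so $E_2$ is also constant and zero. The case $\beta=0$ is symmetric. In each case the node never held an excitation.

*Sufficiency.* With $\phi=e^{-i\omega t}\psi$, choose $W_-=0$ and

$$
c_1=\frac{\phi}{2\kappa_1\sin\theta},\qquad c_2=-\frac{e^{-i\theta}\phi}{2\kappa_2\sin\theta}. \tag{C1}
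$$

Condition (6) implies that $\psi$ has no zeros. Equation (A1) gives $W_+=(\phi,0)^{\mathsf T}$ and

$$
f_j=\Big(\Delta_j+\frac{ik_j}2+\frac{i\dot\psi}{\psi}\Big)c_j .
$$

Since $|c_j|^2=p_j|\psi|^2/k_j$, Eq. (B1) is solved by

$$
Q_j=p_j\Big(\int_t^\infty|\psi|^2dt'-\frac{|\psi|^2}{k_j}\Big). \tag{C2}
$$

By Eq. (6), $\psi\to0$ as $t\to\pm\infty$ and $|\psi(t)|^2\le\gamma_{\rm ph}\int_t^\infty|\psi|^2dt'$. Hence $Q_j\ge(k_j/\gamma_{\rm ph}-1)|c_j|^2>0$. Equation (B2) now gives Eq. (7), with

$$
|g_j|\le(|\Delta_j|+k_j)\sqrt{\gamma_{\rm ph}/(k_j-\gamma_{\rm ph})}.
$$

As $t\to-\infty$, $Q_j\to p_j$ and $\dot\chi_j$ is integrable, so we may set $\chi_j(-\infty)=0$. This proves Theorem 1.

*Internal delay.* For an admissible node that is not compact, take $c_1=\kappa_2y(t)$ and $c_2=-\kappa_1y(t+\tau)$, with $y=e^{-i\omega t}{\rm sech}(t/\Lambda)$. With $W_-=0$, Eq. (A1) gives exactly

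$$
b_+=0,\qquad a_+=i\kappa_1\kappa_2\,[y(t+\tau)-y(t-\tau)].
$$

Uniformly in $t$, $Zy=[\omega+O(\Lambda^{-1})]y$ and $y(t\pm\tau)=[e^{\mp i\theta}+O(\Lambda^{-1})]y$. It follows that $|f_j|\le C|y|$ and $I_j=-[4p_jJ^2+O(\Lambda^{-1})]|y|^2$. Since $\int_t^\infty|y|^2dt'\ge\Lambda|y|^2/2$, for large $\Lambda$ we get

$$
Q_j:=-\int_t^\infty I_j\,dt'\ge p_jJ^2\Lambda|y|^2 .
$$

Appendix B again gives bounded controls, and rescaling $y$ normalizes the state.

## Appendix D: Pulse shape for a chain of ideal nodes

We decompose envelopes into components $e^{-i\Delta t}$. The spectrum of $\psi_N$ is the even spectrum of the hyperbolic secant times $(1+2i\Delta/\gamma)^{-N}$. The chain changes this factor to $(1-2i\Delta/\gamma)^{-N}$, which gives the spectrum of $\psi_N(-t)$. Both envelopes are positive averages of shifted hyperbolic secants, so both obey Eq. (6). Theorem 1 and its time reverse then give exact transfer.

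For ideal end nodes, run the protocol from $-t_0$ to $T_{\rm fl}+t_0$, and let $\nu=\int_{t_0}^\infty\psi_N(-t)^2dt$. The qubit phases are constant because $\Delta_j=0$ and $\psi_N$ is real. By Eqs. (C2) and (6), the exact solution has population at least $1-2\nu$ in the sender's qubits at the start, and the same in the receiver's qubits at the end. At each of these times it is within distance $2\sqrt\nu$ of its limiting state. Conservation of distance gives $\varepsilon\le16\nu$.

To bound $\nu$, write $\psi_N(-t)=\varrho(t)/\|\varrho\|_2$, where $\varrho$ is the probability density of a sum $X_0+X$ of independent variables. Here $X_0$ has density $(\gamma_{\rm ph}/2\pi)\,{\rm sech}(\gamma_{\rm ph}t/2)$, and $\gamma X$ is chi-squared with $2N$ degrees of freedom. The variance of the sum is

$$
\Sigma^2=\pi^2/\gamma_{\rm ph}^2+4N/\gamma^2\le4(N+3)/\gamma_{\rm ph}^2 .
$$

By Chebyshev's inequality, an interval of length $4\Sigma$ carries probability at least $3/4$. Cauchy–Schwarz then gives $\|\varrho\|_2^2\ge9/(64\Sigma)$. Together with $\varrho\le\gamma_{\rm ph}/2\pi$, this yields

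$$
\nu\le\frac{64}{9\pi}\sqrt{N+3}\;\Pr(X_0+X>t_0).
$$

A chi-squared variable with $n$ degrees of freedom exceeds $n+2\sqrt{n\lambda}+2\lambda$ with probability at most $e^{-\lambda}$ [16]. Also, $\Pr(X_0>2\lambda/\gamma_{\rm ph})\le(2/\pi)e^{-\lambda}$. Choosing $t_0=2(N+\sqrt{2N\lambda}+\lambda)/\gamma+2\lambda/\gamma_{\rm ph}$ gives

$$
\varepsilon\le\frac{1024}{9\pi}\Big(1+\frac2\pi\Big)\sqrt{N+3}\,e^{-\lambda}<60\sqrt{N+3}\,e^{-\lambda},
$$

which proves Eq. (9).

## Appendix E: Exact transfer through an arbitrary link

We first construct a family of trajectories that have no leak. We then select one for which all four qubit populations stay positive.

*Step 1: leak-free trajectories.* Call a finite sum of terms $z^ne^{izs}$, with integer $n\ge0$, real $s$ and constant coefficients, a *symbol*. Replacing $z$ by $Z$ turns a symbol into a finite combination of derivatives and time shifts. Products of symbols correspond to compositions of these operators.

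Set the field left of A to zero, so that the field on its inner side is $K_{\rm A}c_{\rm A}$, and propagate this field to the right. At idle node $n$, the condition $f=0$ requires $c=L_n^{-1}V_nW_-$. The field right of B vanishes if $(b,a)^{\mathsf T}=K_{\rm B}c_{\rm B}$ on its inner side. Solving these relations in order divides once by each factor of

$$
D(z)=J_{\rm B}(z)\prod_n\det L_n(z).
$$

This symbol is not identically zero, because B is admissible and each $\det L_n$ grows as $z^2$ on the real axis. If we start from $c_{\rm A}=D(z)y$, all denominators cancel. Hence every smooth $y:\mathbb R\to\mathbb C^2$ defines an exact leak-free solution of the first two lines of Eq. (1), with

$$
c_{\rm A}=D(Z)y,\quad c_{\rm B}=M(Z)y,\quad f_{\rm A}=L_{\rm A}(Z)c_{\rm A},\quad f_{\rm B}=L_{\rm B}(Z)c_{\rm B}. \tag{E1}
$$

Here $M$ is a $2\times2$ symbol. All other resonator and field amplitudes are also symbols applied to $y$.

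*Step 2: choice of carrier.* For $y=e^{-i\omega t}v$ with real $\omega$, the populations in the link are constant. The rightward flux is then equal at its two ends, and Eq. (A2) gives

$$
F(v):=4J_{\rm A}|D(\omega)|^2\,{\rm Im}(v_1^*v_2)=-4J_{\rm B}\,{\rm Im}(c_{{\rm B}1}^*c_{{\rm B}2}). \tag{E2}
$$

When $J_{\rm A}D(\omega)\neq0$, the Hermitian form $F$ is nondegenerate, so $M(\omega)$ is invertible. Thus $D\det M$ is a nonzero entire function and has finitely many zeros in any bounded set.

Choose $0<\sigma_{\rm A}<\Gamma_{\rm A}/2$ and $0<\sigma_{\rm B}<\Gamma_{\rm B}/2$ such that $2\sigma_{\rm A}\sigma_{\rm B}/(\sigma_{\rm A}+\sigma_{\rm B})\ge R$. These conditions and admissibility survive small changes of $\omega$. We can therefore fix $\omega$ so that $D\det M\ne0$ on the whole segment $z=\omega+i\sigma$, $-\sigma_{\rm A}\le\sigma\le\sigma_{\rm B}$.

*Step 3: exponential trajectories.* For an end node with $c=e^{-izt}w$, Eq. (B1) gives $I_j=e^{2\sigma t}G_j$, where

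$$
G_1=-2\sigma|w_1|^2-2\alpha\,{\rm Im}(w_1^*w_2),\qquad G_2=-2\sigma|w_2|^2+2\,{\rm Im}[\beta(z)w_2^*w_1]. \tag{E3}
$$

In an admissible node, $\alpha$ and $\beta$ have the sign of $J$. Since ${\rm Re}\,\beta(z)=g_{\rm c}+2J\cosh\sigma\tau$, we have ${\rm sgn}(J)\,{\rm Re}\,\beta(z)\ge|\beta|$. For a compact node this holds with equality. Define $w^\pm=(\sqrt{|\alpha|},\,\pm i\,{\rm sgn}(J)\sqrt{|\beta|})^{\mathsf T}$. Then

$$
\begin{aligned}
w=w^+:&\quad G_1=-|\alpha|(\Gamma+2\sigma),&&G_2\le-|\beta|(\Gamma+2\sigma),\\
w=w^-:&\quad G_1=|\alpha|(\Gamma-2\sigma),&&G_2\ge|\beta|(\Gamma-2\sigma).
\end{aligned}\tag{E4}
$$

At $\sigma=0$, Eqs. (E2) and (E3) give, for every $v$,

$$
G_j^{\rm A}=-p_j^{\rm A}F(v),\qquad G_j^{\rm B}=p_j^{\rm B}F(v). \tag{E5}
$$

*Step 4: interpolation.* Choose a smooth nonincreasing function $\sigma(\xi)$ that equals $\sigma_{\rm B}$ for $\xi\le-3$, equals $-\sigma_{\rm A}$ for $\xi\ge3$, and vanishes precisely on $[-2,2]$. With $z(\xi)=\omega+i\sigma(\xi)$, put

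$$
v(\xi)=M(z(\xi))^{-1}w_{\rm B}^-\quad(\xi\le-1),\qquad v(\xi)=\frac{w_{\rm A}^+}{D(z(\xi))}\quad(\xi\ge1).
$$

By Eqs. (E4) and (E5), $F(v(\pm1))>0$. The set $\{F>0\}$ is open and path connected, because it is described by $v_1\neq0$ with $v_2/v_1$ in a half-plane. Join the two pieces smoothly within this set.

Along the resulting path, $G_j^{\rm B}>0$ for $\xi\le2$ and $G_j^{\rm A}<0$ for $\xi\ge-2$. The path is constant for $|\xi|\ge3$, so both inequalities hold with a uniform margin $2m>0$. Now set

$$
y(t)=Y(t)\,v(t/\Lambda),\qquad Y(t)=\exp\Big[-i\omega t+\int_0^t\sigma(t'/\Lambda)\,dt'\Big]. \tag{E6}
$$

Write $\xi=t/\Lambda$. For smooth $u$ we have $Z[Yu(\xi)]=Y[zu+iu'/\Lambda]$, and for fixed $s$ we have $Y(t-s)=Y(t)e^{izs}[1+O(\Lambda^{-1})]$. Every symbol $P$ therefore satisfies

$$
P(Z)y=Y\,[P(z(\xi))v(\xi)+O(\Lambda^{-1})]
$$

uniformly in $t$. This estimate serves only to establish inequalities; the trajectory itself is exact for every $\Lambda$. For large $\Lambda$ it gives

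$$
I_j^{\rm B}\ge m|Y|^2\quad(t\le2\Lambda),\qquad I_j^{\rm A}\le-m|Y|^2\quad(t\ge-2\Lambda). \tag{E7}
$$

It also bounds the field, the resonator amplitudes and the $f_j$ by $C|Y|$, with $C$ independent of $\Lambda$.

*Step 5: positivity.* Define $Q_j^{\rm B}=\int_{-\infty}^tI_j^{\rm B}dt'$ and $Q_j^{\rm A}=-\int_t^\infty I_j^{\rm A}dt'$. Since $d|Y|^2/dt\le2\sigma_{\rm B}|Y|^2$, Eq. (E7) gives

$$
Q_j^{\rm B}\ge m|Y|^2/(2\sigma_{\rm B})\qquad(t\le2\Lambda).
$$

For later times, use $|Y|=1$ on $[-2\Lambda,2\Lambda]$:

$$
Q_j^{\rm B}\ge4m\Lambda-C\Lambda\int_2^\infty d\xi\,\exp\Big[2\Lambda\int_2^\xi\sigma(\xi')\,d\xi'\Big]\qquad(t>2\Lambda).
$$

The outer integral tends to zero as $\Lambda\to\infty$ by dominated convergence. Fix $\Lambda$ so large that the right-hand side exceeds $m\Lambda$. Since $|Y|\le1$, we obtain $Q_j^{\rm B}\ge|Y|^2/C$ at all times. The same argument with time reversed applies to $Q_j^{\rm A}$, after enlarging $\Lambda$ if needed.

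Appendix B now yields bounded smooth controls and an exact solution $\Psi(t)$. Its norm is finite and conserved. We normalize it by rescaling $y$, which does not change the controls.

*Step 6: finite duration.* As $t\to-\infty$, the populations $Q_j^{\rm A}$ approach positive limits and the phases $\chi_j^{\rm A}$ converge, both with errors $O(e^{2\sigma_{\rm B}t})$. All other amplitudes are $O(e^{\sigma_{\rm B}t})$, and the field occupies a bounded interval. The corresponding statements hold for B as $t\to+\infty$. Hence there are normalized qubit states $|A\rangle$ and $|B\rangle$ such that

$$
\|\Psi(t)-|A\rangle\|\le Ce^{\sigma_{\rm B}t},\qquad \|\Psi(t)-|B\rangle\|\le Ce^{-\sigma_{\rm A}t}.
$$

Start in $|A\rangle$ at $t_{\rm i}=-\sigma_{\rm A}T/(\sigma_{\rm A}+\sigma_{\rm B})$ and stop at $t_{\rm i}+T$. By conservation of distance, the final state is within $2C\exp[-\sigma_{\rm A}\sigma_{\rm B}T/(\sigma_{\rm A}+\sigma_{\rm B})]$ of $|B\rangle$. The error is at most the square of this distance, which proves Theorem 3(a).

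## Appendix F: Lower bounds on the transfer error

Let the protocol run over $[0,T]$, and let $E_{\rm A}$ and $E_{\rm B}$ be the total populations of the end nodes. All constants in this appendix are independent of the controls and the initial state. Leaked waves do not return, so

$$
E_{\rm A}(T)+\int_0^T\big(|\ell_{\rm A}|^2+|\ell_{\rm B}|^2\big)dt\le\varepsilon. \tag{F1}
$$

*Step 1: speed of an end node.* For $\alpha\beta\ne0$, put $\rho^2=|\beta|E_1+|\alpha|E_2$. By Eq. (A3), the part of $d\rho^2/dt$ that does not involve $\ell$ is $-2(|\beta|\alpha+|\alpha|\beta)\,{\rm Im}(c_1^*c_2)$. It vanishes if $\alpha\beta<0$. If $\alpha\beta>0$, its modulus is at most $4\alpha\beta|c_1c_2|\le\Gamma\rho^2$. The leak terms are at most $C\rho|\ell|$. Setting $\Gamma=0$ when $\alpha\beta<0$, we have almost everywhere

$$
|\dot\rho|\le\tfrac12\Gamma\rho+C|\ell|. \tag{F2}
$$

For B, integrate forward from $\rho(0)=0$. For A, integrate backward from $\rho(T)\le C\sqrt\varepsilon$. For admissible nodes, Cauchy–Schwarz and Eq. (F1) give

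$$
E_{\rm B}(t)\le C\varepsilon\,e^{\Gamma_{\rm B}t},\qquad E_{\rm A}(t)\le C\varepsilon\,e^{\Gamma_{\rm A}(T-t)}. \tag{F3}
$$

*Step 2: nodes that are not admissible.* If $\alpha\beta<0$, the same integration bounds the node's population by $C\varepsilon(1+T)$ throughout the protocol. If $\alpha=0$, Eq. (A3) gives

$$
\Big|\frac{d\sqrt{E_1}}{dt}\Big|\le\kappa_1|\ell|,\qquad \Big|\frac{d\sqrt{E_2}}{dt}\Big|\le|\beta|\sqrt{E_1}+\kappa_2|\ell|.
$$

Integrating these in turn bounds the population by $C\varepsilon(1+T)^3$. The case $\beta=0$ is symmetric. Since $E_{\rm A}(0)=1$ and $E_{\rm B}(T)\ge1-\varepsilon$, part (c) follows.

*Step 3: storage in the link.* To prove (b), we must exclude that the photon waits in the link while both end nodes are nearly empty. Let $u(t)$ be the vector of the two waves entering the link. We claim that, for some $\mu>0$, the population of the initially empty link obeys

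$$
E_{\rm link}(t)\le C\int_0^te^{-2\mu(t-t')}|u(t')|^2dt'. \tag{F4}
$$

The transfer matrix $\mathsf M(z)$ of the link is a product of matrices $\Pi_s$, reflector matrices and node matrices $\Pi_\tau+KL^{-1}V$. For $|{\rm Im}\,z|\le1$ and large $|{\rm Re}\,z|$, we have $L^{-1}=O(1/|z|)$, so $\mathsf M$ is analytic and bounded there. Cauchy's estimate bounds its derivative in a narrower strip. On the real axis, flux conservation gives $|\mathsf M_{22}|^2=1+|\mathsf M_{12}|^2\ge1$. Hence $|\mathsf M_{22}|\ge1/2$ for large $|{\rm Re}\,z|$ in a sufficiently thin strip.

The entries of the scattering matrix $S(z)$ are $1$, $-\mathsf M_{21}$, $\mathsf M_{12}$ and $\det\mathsf M$, each divided by $\mathsf M_{22}$. They are therefore bounded in that region. In the remaining bounded region $S$ is meromorphic, and it has no real poles because it is unitary on the real axis. Thus $S$ is analytic and bounded on some strip $|{\rm Im}\,z|\le\mu$.

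Let $u_t$ be the input switched off after time $t$, and let $o$ be the resulting output. By causality, $E_{\rm link}(t)=\|u_t\|_2^2-\int_0^t|o|^2dt'$. By unitarity of $S$, this equals $\int_t^\infty|o|^2dt'$. Shifting the Fourier contour to ${\rm Im}\,z=-\mu$ and using Plancherel's theorem gives $\|e^{\mu t'}o\|_2\le C\|e^{\mu t'}u_t\|_2$. Together these prove Eq. (F4).

*Step 4: the exponent.* By Eq. (A1), $|u|^2\le C(E_{\rm A}+E_{\rm B})$. Put $\delta=\varepsilon e^{R_*T}$ and $t_*=\Gamma_{\rm A}T/(\Gamma_{\rm A}+\Gamma_{\rm B})$, so that $\Gamma_{\rm B}t_*=\Gamma_{\rm A}(T-t_*)=R_*T$. For $0\le s\le t_*$, Eq. (F3) gives

$$
(E_{\rm A}+E_{\rm B})(t_*-s)\le C\min(1,\delta e^{\Gamma_{\rm A}s}).
$$

At time $t_*$, the excitation has either leaked out, or is in an end node, or is in the link. Equations (F1) and (F4) therefore give

$$
1\le C\delta+C\int_0^\infty e^{-2\mu s}\min(1,\delta e^{\Gamma_{\rm A}s})\,ds .
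$$

The right-hand side depends only on $\delta$ and the device, and it tends to zero as $\delta\to0$. So $\delta$ is bounded below by a positive constant, which proves Theorem 3(b).

## Appendix G: Nodes with a single qubit

Now $f_j=g_jq$ and $i\dot q=g_1^*c_1+g_2^*c_2$. Appendix B applies with $\dot Q=I_1+I_2$ and $\dot\chi=-\sum_j{\rm Re}(c_j^*f_j)/Q$. Only the sign of $G_1+G_2$ therefore matters in Appendix E. For $w^\pm=(1,\pm i\,{\rm sgn}J)^{\mathsf T}$, Eq. (E3) gives

$$
G_1+G_2=-4\sigma\mp4|J|\cosh\sigma\tau,
$$

with the hyperbolic cosine replaced by one for a compact node. This has the signs required of Eq. (E4), with $\Gamma=2|J|$, for every $g_{\rm c}$. At $\sigma=0$ the sum equals $-F(v)$ at A and $F(v)$ at B. The rest of Appendix E is unchanged.

For the lower bound, let $E$ be the total population of a compact node, including any excitation-conserving circuitry attached to its resonators. Only the waveguide changes $E$, so $\dot E$ equals $-4J\,{\rm Im}(c_1^*c_2)$ plus the two leak terms of Eq. (A3). Since $4|Jc_1c_2|\le2|J|E$, Eq. (F2) holds with $\rho^2=E$ and $\Gamma=2|J|$. The proof of Theorem 3(b) then applies without change, which proves Corollary 4.
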